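\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\newcommand{\homb}{\Hom^\bullet}
\newcommand{\uk}{\underline{k}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\mods}{\mbox{-mod}}

\title{Evenness and Heredity for Geometric Extension Algebras}
\author{Claude}
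\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McNamara proved that, under certain hypotheses, the extension algebra of a proper equivariant morphism is even and polynomial quasihereditary exactly when the fibres of the morphism have no odd homology. We give a short proof of both implications from a single long exact sequence. The proof shows that the converse needs only the projectivity of the heredity ideals.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a complex algebraic group, $f\colon Y\to X$ a proper equivariant morphism of $G$-varieties with $Y$ smooth, and $k$ a field. We are concerned with the graded algebra
\[
 A(X,f)=\homb_{D^b_G(X)}(f_*\uk_Y,f_*\uk_Y),
\]
and with the relation between its modules and the fibres of $f$. The quiver Hecke algebras of type ADE are examples.

For finitely many orbits and coefficients of characteristic zero, Kato \cite{Ka} showed under purity assumptions that the projective modules of such algebras are filtered by geometrically defined standard modules. McNamara \cite{Mc} found a version valid over every field. Call $f$ \emph{even} if none of its fibres has homology in odd degree, and call a graded vector space \emph{even} if it is zero in odd degrees. Under three hypotheses, recalled in \S\ref{sec:setup}, he proved two theorems. If $f$ is even, then $A(X,f)\mods$ is polynomial highest weight for the closure order \cite[Theorem 4.7]{Mc}. If $A(X,f)$ is even and polynomial quasihereditary for that order, then $f$ is even \cite[Theorem 5.2]{Mc}. Maksimau and Minets have since derived the first statement from a gluing theorem for ersatz parity sheaves \cite[Theorem A and Corollary 3.28]{MM}. We know of no second proof of the converse.

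We give short proofs of both statements, in Theorems \ref{thm:forward} and \ref{thm:converse}. The second is obtained from a weaker hypothesis: the heredity ideals need only be projective, and nothing is assumed about freeness over endomorphism rings.

Both proofs remove one closed orbit at a time. Put $\cL=f_*\uk_Y$, and let $i\colon Z\to X$ be a closed orbit with complement $V$. There is an exact sequence
\[
 \homb(i^*\cL,i^!\cL)\xrightarrow{\ \alpha\ }A(X,f)\longrightarrow A(V,f).
\]
When $f$ is even, parity shows that $\alpha$ is the inclusion of a heredity ideal. Conversely, a heredity ideal is projective, so its inclusion into $A(X,f)$ is induced by a morphism of sheaves. The cone of this morphism has no costalk along $Z$, which forces the inclusion to be $\alpha$. This observation, Lemma \ref{lem:lift}, is the new step. It replaces the degeneration criterion for spectral sequences, the four-term exact sequence and the $\Hom$ and $\Ext^1$ computations of \cite[\S5]{Mc}. In the forward direction the standard modules appear directly as projective modules over quotient algebras, so the $\Ext^1$ computation and the Leray spectral sequence of \cite[\S4]{Mc} are not needed either.

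The other ingredients are known, and we include their short proofs. The geometric standard modules and the induction on orbits come from \cite{Ka,Mc}. The parity argument is that of Juteau, Mautner and Williamson \cite[Proposition 2.6 and Corollary 2.9]{JMW}, and the description of the kernel of restriction in Proposition \ref{prop:quotient} is an equivariant form of \cite[Proposition 3.4]{AR}. Lemma \ref{lem:lift} rests on the usual way of recognising a localisation triangle \cite[\S1.4]{BBD}. It is a sheaf-theoretic counterpart of the principle of Cline, Parshall and Scott that a heredity ideal gives a recollement \cite{CPS}.

\section{Polynomial quasihereditary algebras}

We recall Kleshchev's definitions \cite{Kl}, with the partial order oriented as in \cite{Mc}. In this section $A$ is a Noetherian graded $k$-algebra which is \emph{Laurentian}: its graded pieces are finite dimensional, and vanish in sufficiently negative degrees. Modules are finitely generated graded left modules, and $\Hom_A$ includes maps of all degrees. A \emph{sum of shifts} of an object means a finite direct sum of shifted copies of it. Polynomial rings have finitely many generators, all of positive degree.

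Let $\Pi$ index the simple modules $L(\pi)$ up to shift. Choose idempotents $e_\pi$ of degree zero such that the projective cover $P(\pi)$ of $L(\pi)$ is a shift of $Ae_\pi$. Fix a partial order $\prec$ on $\Pi$.

\begin{definition}
A nonzero two-sided ideal $J$ is a polynomial heredity ideal of type $\pi$ if
\begin{itemize}
\item[\texttt{(SI1)}] $\Hom_A(J,A/J)=0$;
\item[\texttt{(SI2)}] $J$ is a sum of shifts of $P(\pi)$, and $\End_A(P(\pi))^\op$ is a polynomial ring;
\item[\texttt{(PSI)}] $P(\pi)$ is free of finite rank over this ring.
\end{itemize}
\end{definition}

Given \texttt{(SI2)}, condition \texttt{(SI1)} says that $e_\pi\in J$. Since \texttt{(SI2)} also gives $J=Ae_\pi J$, the ideal must be $Ae_\pi A$. A chain of heredity ideals is therefore determined by the order in which the types occur. An enumeration $\pi_1,\dots,\pi_n$ of $\Pi$ \emph{refines} $\prec$ if $\pi_r\prec\pi_s$ implies $r<s$. For such an enumeration put
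\[
 e_r=e_{\pi_r},\qquad J_0=0,\qquad J_r=Ae_1A+\dots+Ae_rA.
\]

\begin{definition}
The algebra $A$ is polynomial quasihereditary for the enumeration if each $J_r/J_{r-1}$ is a polynomial heredity ideal of type $\pi_r$ in $A/J_{r-1}$. It is standardly stratified for the enumeration if each $J_r/J_{r-1}$ is merely a sum of shifts of $(A/J_{r-1})e_r$.
\end{definition}

By the Krull--Schmidt theorem, the second condition says just that $J_r/J_{r-1}$ is projective over $A/J_{r-1}$.

Let $I_\pi$ be the two-sided ideal generated by the $e_\sigma$ with $\sigma\not\succeq\pi$. A module is killed by $I_\pi$ exactly when all of its composition factors are shifts of modules $L(\sigma)$ with $\sigma\succeq\pi$. The \emph{standard module} $\Delta(\pi)$ is the projective cover of $L(\pi)$ among such modules. Thus
\begin{equation}\label{eq:standard}
 \Delta(\pi)=P(\pi)/I_\pi P(\pi),\quad\text{a shift of }(A/I_\pi)e_\pi.
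\end{equation}

\begin{definition}
The category $A\mods$ is polynomial highest weight for $\prec$ if, for every $\pi$,
\begin{itemize}
\item[\texttt{(SC1)}] $P(\pi)$ has a finite filtration with top section $\Delta(\pi)$, whose other sections are shifts of modules $\Delta(\sigma)$ with $\sigma\prec\pi$;
\item[\texttt{(SC2)}] $\End_A(\Delta(\pi))^\op$ is a polynomial ring;
\item[\texttt{(HWC)}] $\Delta(\pi)$ is free of finite rank over this ring.
\end{itemize}
\end{definition}

The following standard fact is a step in the comparison of these notions, as in \cite[Theorem 6.7]{Kl}. Neither main theorem uses it. It serves only to express the converse in highest weight language in Corollary \ref{cor:all}.

\begin{lemma}\label{lem:flag}
If \texttt{(SC1)} holds, then $A$ is standardly stratified for every enumeration refining $\prec$.
\end{lemma}

\begin{proof}
Write $\Delta_r=\Delta(\pi_r)$, so that $J_r\Delta_r=\Delta_r$ and $J_{r-1}\Delta_r=0$. By \texttt{(SC1)}, the kernel $N$ of $P(\pi_r)\to\Delta_r$ satisfies $J_{r-1}N=N$. Hence $\Delta_r$ is a shift of $(A/J_{r-1})e_r$. For $s\geq r$ we also get $\Hom_A(N,\Delta_s)=0$, so $\Ext^1_A(\Delta_r,\Delta_s)=0$. A filtration of $A$ by standard modules can therefore be reordered into a chain $0=F_0\subset\dots\subset F_n=A$ with $F_r/F_{r-1}$ a sum of shifts of $\Delta_r$. Now $F_r=J_rF_r\subset J_r$, while $e_1,\dots,e_r$ kill $A/F_r$. So $F_r=J_r$.
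\end{proof}

\section{Geometric setup}\label{sec:setup}

Return to $f\colon Y\to X$ and $\cL=f_*\uk_Y$. We work in the equivariant constructible derived categories of \cite{BL}, and write $\homb(\cF,\cF')=\bigoplus_d\Hom(\cF,\cF'[d])$. Let $\Pi$ index the orbits $o_\pi\colon\cO_\pi\hookrightarrow X$, with $\sigma\preceq\pi$ if $\cO_\sigma\subset\overline{\cO_\pi}$. The hypotheses of \cite{Mc}, in force from now on, are as follows.

\begin{itemize}
\item[$(\spadesuit)_1$] The set $\Pi$ is finite.
\item[$(\spadesuit)_2$] Each stabiliser $G_x$ is connected, and $H^\bullet_{G_x}(\pt;k)$ is even.
\item[$(\heartsuit)$] Up to shift, the indecomposable summands of $\cL$ are objects $\cP_\pi$, one for each $\pi\in\Pi$, where $\cP_\pi$ has support $\overline{\cO_\pi}$ and $o_\pi^*\cP_\pi\cong\uk$.
\end{itemize}

For $x\in\cO_\pi$ put
\[
 B_\pi=\homb(\uk_{\cO_\pi},\uk_{\cO_\pi})=H^\bullet_{G_x}(\pt;k).
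\]
We use two classical facts about classifying spaces. First, the cohomology ring of the classifying space of a connected group is polynomial if it is even; see \cite[Theorem 2.44]{JMW} and the references there. So $B_\pi$ is a polynomial ring. Second, $H^\bullet_G(\pt;k)$ is a finitely generated algebra, and the corresponding ring for a closed subgroup is a finite module over it \cite[\S2]{Q}. Now $A=A(X,f)$ is the equivariant cohomology of $R\mathcal{H}om(\cL,\cL)$, which is an iterated extension of finitely many shifts of the objects $o_{\pi*}\uk$. Hence $A$ is finite over $H^\bullet_G(\pt;k)$, and so is Noetherian and Laurentian.

For a $G$-stable open set $U$ put
\[
 A_U=\homb(\cL|_U,\cL|_U),\qquad \Phi_U=\homb(\cL|_U,-).
\]
We multiply by the rule $ab=b\circ a$, so that $\Phi_U$ takes values in left $A_U$-modules. (The other convention gives a graded Morita equivalent algebra and the same theorems, because Verdier duality preserves supports and changes $\cL$ only by even shifts of its summands.) If $\cQ$ is a finite direct sum of shifted summands of $\cL|_U$, then
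\begin{equation}\label{eq:yoneda}
 \Phi_U\colon\homb(\cQ,\cF)\xrightarrow{\ \sim\ }\Hom_{A_U}(\Phi_U\cQ,\Phi_U\cF)
\end{equation}
for every $\cF$, since this is clear for $\cQ=\cL|_U$. In particular the indecomposable projective $A$-modules are, up to shift, the modules $P(\pi)=\Phi_X\cP_\pi$. We take $e_\pi\in A$ to be the projection onto one summand of $\cL$ which is a shift of $\cP_\pi$, and use the same symbol for its restrictions.

\begin{lemma}\label{lem:orbit}
Let $\cF\in D^b_G(\cO_\pi)$.
\begin{enumerate}
\item If $\homb(\uk,\cF)=0$, then $\cF=0$.
\item If $\cH^d\cF=0$ for all odd $d$, then $\cF$ is a sum of even shifts of $\uk$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $\cF\neq0$, and let $d$ be minimal with $\cH^d\cF\neq0$. Stabilisers are connected, so $\cH^d\cF\cong\uk^m$ with $m>0$. Then $\Hom(\uk,\cF[d])=\Hom(\uk,\cH^d\cF)\neq0$, proving (1). In (2), $\tau_{>d}\cF$ is a sum of even shifts of $\uk$, by induction on the number of nonzero cohomology sheaves. The connecting map $\tau_{>d}\cF\to\uk^m[1-d]$ is a matrix of odd elements of $B_\pi$. It vanishes, so $\cF\cong\uk^m[-d]\oplus\tau_{>d}\cF$.
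\end{proof}

Part (2) is also \cite[Lemma 3.5]{Mc}. To relate it to $f$, let $x\in\cO_\pi$, let $Y_x=f^{-1}(x)$, and let $Y^m$ be the union of the components of $Y$ of dimension $m$. The fibre $Y_x$ is compact, and the dualising complex of $Y^m$ is $\uk[2m]$. So base change gives
\begin{equation}\label{eq:fibres}
 \cH^d(o_\pi^*\cL)_x=H^d(Y_x;k),\qquad
 \cH^d(o_\pi^!\cL)_x=\bigoplus_m H_{2m-2\dim\cO_\pi-d}(Y_x\cap Y^m;k).
\end{equation}

Finally, define $A$-modules
\[
 M_\pi=\homb(o_\pi^*\cL,\uk),\qquad K_\pi=\homb(o_\pi^*\cL,o_\pi^!\cL).
\]

\begin{lemma}\label{lem:closed}
Suppose that $\cO_\pi$ is closed in a $G$-stable open set $U$. Let $i\colon\cO_\pi\to U$ be the inclusion, and put $V=U\setminus\cO_\pi$.
\begin{enumerate}
\item The module $A_Ue_\pi$ is a shift of $\Phi_U(i_*\uk)=M_\pi$. Its endomorphism ring is $B_\pi$, acting by composition.
\item There is a long exact sequence of $A_U$-modules
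\begin{equation}\label{eq:les}
 \cdots\longrightarrow K_\pi\xrightarrow{\ \alpha\ }A_U\longrightarrow A_V\longrightarrow K_\pi[1]\longrightarrow\cdots,
\end{equation}
where $A_U\to A_V$ is restriction and $\alpha$ is induced by the counit $i_*o_\pi^!\cL\to\cL|_U$.
\end{enumerate}
\end{lemma}

\begin{proof}
By $(\heartsuit)$ we have $\cP_\pi|_U\cong i_*\uk$, so (1) follows from adjunction and \eqref{eq:yoneda}. For (2), let $j\colon V\to U$ be the inclusion and apply $\Phi_U$ to the triangle $i_*o_\pi^!\cL\to\cL|_U\to j_*(\cL|_V)\xrightarrow{+1}$.
\end{proof}

\section{Evenness implies highest weight}

In this section $f$ is even. By \eqref{eq:fibres} and Lemma \ref{lem:orbit}(2), each $o_\pi^*\cL$ and each $o_\pi^!\cL$ is a sum of even shifts of $\uk$. Consequently
\begin{equation}\label{eq:free}
\begin{gathered}
 M_\pi\text{ is even, and free of finite rank over }B_\pi;\\
 K_\pi\text{ is a sum of even shifts of }M_\pi.
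\end{gathered}
\end{equation}

\begin{proposition}\label{prop:quotient}
Let $U$ be open and $G$-stable. Then $A_U$ is even, and restriction identifies $A_U$ with the quotient of $A$ by the ideal generated by the $e_\sigma$ with $\cO_\sigma\not\subset U$. In the situation of Lemma \ref{lem:closed}, $\alpha$ is an isomorphism onto $A_Ue_\pi A_U$.
\end{proposition}

\begin{proof}
As $K_\pi$ is even, \eqref{eq:les} and induction on the number of orbits show that every $A_U$ is even. The connecting maps therefore vanish, leaving
\[
 0\to K_\pi\to A_U\to A_V\to0.
\]
The image of $K_\pi$ is a sum of shifts of $A_Ue_\pi$, so it lies in $A_Ue_\pi A_U$. It is also the kernel of restriction, a two-sided ideal containing $e_\pi$. So it equals $A_Ue_\pi A_U$. Every $G$-stable open set is obtained from $X$ by removing closed orbits one at a time, and the remaining claim follows.
\end{proof}

\begin{corollary}\label{cor:standard}
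We have $\Delta(\pi)\cong M_\pi$, with endomorphism ring $B_\pi$.
\end{corollary}

\begin{proof}
The set $U=\bigcup_{\sigma\succeq\pi}\cO_\sigma$ is open, and $\cO_\pi$ is closed in it. By Proposition \ref{prop:quotient}, $A/I_\pi=A_U$. Now use \eqref{eq:standard} and Lemma \ref{lem:closed}(1).
\end{proof}

\begin{theorem}\label{thm:forward}
Under $(\spadesuit)_1$, $(\spadesuit)_2$ and $(\heartsuit)$, let $f$ be even. Then $A(X,f)$ is even, and $A(X,f)\mods$ is polynomial highest weight for the closure order. Moreover $A(X,f)$ is polynomial quasihereditary for every enumeration refining this order.
\end{theorem}

\begin{proof}
Evenness is part of Proposition \ref{prop:quotient}. Conditions \texttt{(SC2)} and \texttt{(HWC)} follow from Corollary \ref{cor:standard} and \eqref{eq:free}.

Fix an enumeration refining the closure order, and let $\sigma=\pi_r$. Then $\cO_\sigma$ is closed in the open set $U=\bigcup_{s\geq r}\cO_{\pi_s}$. Proposition \ref{prop:quotient} gives $A/J_{r-1}=A_U$ and $J_r/J_{r-1}\cong K_\sigma$. By \eqref{eq:free} and Lemma \ref{lem:closed}(1), this is a polynomial heredity ideal of type $\sigma$.

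It remains to check \texttt{(SC1)}. The submodules $J_rP(\pi)$ filter $P(\pi)$. Since $\alpha$ is natural in the target $\cL$, the section at $\sigma=\pi_r$ is the summand
\[
 \homb(o_\sigma^*\cL,o_\sigma^!\cP_\pi)
\]
of a shift of $K_\sigma$. A shift of $o_\sigma^!\cP_\pi$ is a summand of $o_\sigma^!\cL$, so $o_\sigma^!\cP_\pi$ is a sum of shifts of $\uk$ by Lemma \ref{lem:orbit}(2). It is zero unless $\sigma\preceq\pi$. It is $\uk$ for $\sigma=\pi$, because $\cO_\pi$ is open in the support of $\cP_\pi$. Thus the top nonzero section is $\Delta(\pi)$, and each of the others is a sum of shifts of some $\Delta(\sigma)$ with $\sigma\prec\pi$.
\end{proof}

\section{The converse}

We no longer assume that $f$ is even. The next lemma recovers the map $\alpha$ from the algebra.

\begin{lemma}\label{lem:lift}
In the situation of Lemma \ref{lem:closed}, suppose that $J=A_Ue_\pi A_U$ is a sum of shifts of $A_Ue_\pi$. Then $o_\pi^!\cL$ is a sum of shifts of $\uk$, the map $\alpha$ is an isomorphism onto $J$, and restriction identifies $A_V$ with $A_U/J$.
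\end{lemma}

\begin{proof}
By Lemma \ref{lem:closed}(1), $J\cong\Phi_U(i_*\cQ)$ for a sum of shifts $\cQ$ of $\uk_{\cO_\pi}$. By \eqref{eq:yoneda}, the inclusion $J\subset A_U$ is induced by a morphism $i_*\cQ\to\cL|_U$. Let
\[
 \psi\colon\cQ\longrightarrow o_\pi^!\cL
\]
be its adjoint, so that the inclusion is $\alpha\circ\Phi_U(i_*\psi)$.

Up to a fixed shift, there is a natural identification
\[
 e_\pi\Phi_U(\cF)=\homb(i_*\uk,\cF)=\homb(\uk,i^!\cF).
\]
The equality $e_\pi J=e_\pi A_U$ therefore says that $\homb(\uk,\psi)$ is bijective. By Lemma \ref{lem:orbit}(1), the cone of $\psi$ is zero. So $\psi$ is an isomorphism, and $\alpha$ is injective with image $J$. The last assertion follows from \eqref{eq:les}.
\end{proof}

\begin{theorem}\label{thm:converse}
Under $(\spadesuit)_1$, $(\spadesuit)_2$ and $(\heartsuit)$, let $A(X,f)$ be even. Suppose that it is polynomial quasihereditary, or just standardly stratified, for some enumeration refining the closure order. Then $f$ is even.
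\end{theorem}

\begin{proof}
Put $U_r=\bigcup_{s>r}\cO_{\pi_s}$, so that $U_0=X$. If restriction identifies $A/J_{r-1}$ with $A_{U_{r-1}}$, then Lemma \ref{lem:lift} applies to the closed orbit $\cO_{\pi_r}$ of $U_{r-1}$, and identifies $A/J_r$ with $A_{U_r}$. By induction the lemma applies at every step. For each $\pi=\pi_r$ it gives
\[
 o_\pi^!\cL\cong\bigoplus_a\uk[d_a],\qquad
 J_r/J_{r-1}\cong K_\pi\cong\bigoplus_a M_\pi[d_a]
\]
for some integers $d_a$. Since $A$ is even and $M_\pi\neq0$, all the $d_a$ have the same parity. By \eqref{eq:fibres}, the homology of a fibre over $\cO_\pi$ lies in degrees of a single parity. A nonempty fibre has $H_0\neq0$, so that parity is even.
\end{proof}

\begin{remark}
The assumption that $A(X,f)$ is even cannot be dropped. If $G$ is trivial, $X$ is a point and $Y$ is an elliptic curve, then $A(X,f)$ is a graded matrix algebra over $k$. It is polynomial quasihereditary, and $f$ is not even.
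\end{remark}

\begin{corollary}\label{cor:all}
Under $(\spadesuit)_1$, $(\spadesuit)_2$ and $(\heartsuit)$, the following are equivalent for $A=A(X,f)$.
\begin{enumerate}
\item The morphism $f$ is even.
\item $A$ is even, and $A\mods$ is polynomial highest weight for the closure order.
\item $A$ is even, and polynomial quasihereditary for some enumeration refining the closure order.
\item $A$ is even, and satisfies \texttt{(SC1)} for the closure order.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{thm:forward} shows that (1) implies (2) and (3), and (2) contains (4). Theorem \ref{thm:converse} shows that (3) implies (1). Together with Lemma \ref{lem:flag}, it also shows that (4) implies (1).
\end{proof}

\end{document}
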